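\documentclass[11pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Stein fillability is undecidable in dimensions at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$ we assign to a word $w$ in the generators of a finitely presented group a contact structure on a closed $(2n-1)$-manifold, the manifold being independent of $w$. We show that this contact structure is Stein fillable exactly when $w$ represents the identity. Consequently, in each odd dimension at least five no algorithm decides Stein fillability, and the contact structures without a Stein filling cannot be recursively enumerated.
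\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G=\langle x_1,\ldots,x_m\mid r_1,\ldots,r_l\rangle$ be a finitely presented group and let $n\geq 3$. From the presentation we build a Weinstein $4$-manifold $P$ by attaching one $2$-handle to a surface bundle over a planar surface. It comes with a homomorphism $\pi_1(P)\to G$. Each word $w$ in the generators determines a Legendrian knot $K_w\subset\partial P$, whose image in $G$ is conjugate to $w^{-1}$. The product $K_w\times S^{n-2}$ is a Legendrian submanifold of the boundary of $P\times D^\ast S^{n-2}$, and it turns into a Legendrian sphere when a subcritical handle is attached along one copy of $S^{n-2}$. We take the connected sum of this sphere with a fixed Legendrian sphere in $S^{n}\times S^{n-1}$ and perform contact $(+1)$-surgery. The outcome is a closed contact manifold $Y_w$ of dimension $2n-1$, see Definition~\ref{dfn:Yw}. We write $Y_1$ when $w$ is the empty word.

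\begin{thm}\label{thm:main}
Let $n\geq 3$ and let $G$ be a finitely presented group. The manifolds $Y_w$ are all diffeomorphic, and the following are equivalent.
\begin{enumerate}[(i)]
\item The word $w$ represents the identity of $G$.
\item $Y_w$ is contactomorphic to $Y_1$.
\item $Y_w$ is Stein fillable.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Theorem~\ref{thm:main} includes contact manifolds of dimension five. It says nothing about dimension three.
\item The implication from (iii) to (i) uses that a Stein domain of real dimension at least six has the same fundamental group as its boundary. It does not apply to Liouville, strong or weak fillings.
\end{enumerate}
\end{rmk}

In order to speak of algorithms we fix a format for the input. Any closed manifold can be realized as a smooth semialgebraic submanifold $\boldsymbol M\subset\R^N$ defined over the real algebraic numbers \cite{BCR}. By a \emph{polynomial contact form} on $\boldsymbol M$ we mean a $1$-form on $\R^N$ whose coefficients are polynomials over $\mathbb Q$ and whose restriction to $\boldsymbol M$ is a contact form. By Gray stability, every cooriented contact structure on $\boldsymbol M$ is isotopic to the kernel of such a form.

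\begin{cor}\label{cor:undecidable}
In every odd dimension at least five there is a closed manifold $\boldsymbol M$ with the following properties.
\begin{enumerate}
\item No algorithm decides whether a polynomial contact form on $\boldsymbol M$ defines a Stein fillable contact structure.
\item The set of polynomial contact forms on $\boldsymbol M$ whose kernel is not Stein fillable is not recursively enumerable.
\item There is a Stein fillable contact structure $\xi$ on $\boldsymbol M$ such that no algorithm decides whether the kernel of a polynomial contact form is contactomorphic to $\xi$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $G$ with unsolvable word problem \cite{Novikov,Boone}. The set of words representing the identity is recursively enumerable and not recursive, so its complement is not recursively enumerable. By Lemma~\ref{lma:effective}, a polynomial contact form representing $Y_w$ can be computed from $w$. All three claims now follow from Theorem~\ref{thm:main}.
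\end{proof}

Part (2) means that no system of obstructions whose non-vanishing can be verified by a finite computation detects all contact manifolds without Stein fillings.

\subsection{Related results}
To our knowledge the decidability of Stein fillability had not been settled in any dimension. The closest results we know of are the following.
\begin{itemize}
\item Seidel \cite[Section 6]{Seidel} brought decision problems for groups into symplectic topology, and obtained non-recognition results for simply connected contact manifolds of high dimension. McLean \cite{McLean} proved such results for Stein structures on $\R^{2n}$ and for contact structures on $S^{2n-1}$ when $n\geq 8$. The contact manifolds in these papers are all Stein fillable. Corollary~\ref{cor:undecidable}(3) is a statement of the same kind. It holds down to dimension five, but the manifold is not simply connected.
\item Bowden--Crowley--Stipsicz \cite{BCS} showed that a bordism class determines whether an \emph{almost} contact manifold of dimension at least five carries some Stein fillable contact structure. Theorem~\ref{thm:main} concerns the fillability of a given contact structure.
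\item Conway--Etnyre--Tosun \cite{CET} related fillings of contact $(+1)$-surgeries on knots in $S^3$ to Lagrangian disks. Avdek--Li--Zhou \cite{ALZ} recently obstructed fillings of $(+1)$-surgeries on standard spheres of all dimensions, using the Thurston--Bennequin invariant and contact homology. Our obstruction comes from a covering space, which is infinite in general, together with the overtwistedness criterion of Casals--Murphy--Presas \cite{CMP}.
\item The group theory is Mihailova's fiber product construction \cite{Mihailova}. Liberman--Teicher \cite{LT} used it in a related way to show that Hurwitz equivalence of factorizations is undecidable.
\end{itemize}

\subsection{Outline of the proof}
The argument has the following steps.
\begin{enumerate}
\item Let a product of two free groups act on a surface, and use Mihailova's subgroup as the monodromy group of the bundle from which $P$ is built.
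\item Show that $K_1$ bounds a Lagrangian disk tangent to the Liouville vector field. This gives a Stein filling of $Y_1$.
\item If $w=1$ in $G$, drag a boundary circle of the base around a suitable loop. This carries $K_1$ to $K_w$ and shows that $Y_w\cong Y_1$.
\item If $w\neq 1$ in $G$, pass to the covering determined by $G$. The surgery sphere runs twice over the subcritical handle, but its lift runs over two different lifts of the handle, once each. The lift is therefore loose, and this rules out a Stein filling of $Y_w$.
\item Use the summand $S^n\times S^{n-1}$ to identify the smooth manifold underlying $Y_w$.
\end{enumerate}

\subsection{Future directions}
We have not determined whether $Y_w$ admits a Liouville, strong or weak filling when $w\neq 1$ in $G$. Since the fundamental group is essential to our obstruction, the following also remains unanswered.
\begin{qst}
Is Stein fillability decidable for contact structures on simply connected manifolds of dimension at least five?
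\end{qst}

\section{Mihailova subgroups and surface diffeomorphisms}\label{sec:groups}

Let $\varPhi$ be the free group on $x_1,\ldots,x_m$, and let $H\subset\varPhi\times\varPhi$ be the subgroup generated by the elements $(x_i,x_i)$ and $(r_j,1)$. We list these generators as $h_1,\ldots,h_k$.

\begin{lma}[Mihailova \cite{Mihailova}]\label{lma:mihailova}
A pair $(u,v)$ belongs to $H$ if and only if $u=v$ in $G$.
\end{lma}
\begin{proof}
Each generator of $H$ satisfies the condition. Conversely, conjugating $(r_j,1)$ by diagonal elements shows that $(r,1)\in H$ for every $r$ in the normal closure of the relators, and $(u,v)=(uv^{-1},1)(v,v)$.
\end{proof}

For a compact surface $F$ we write $\Diff_\partial(F)$ for the group of diffeomorphisms that are the identity on a fixed collar of $\partial F$. Fundamental groups are based at a point of $\partial F$.

\begin{lma}\label{lma:surface}
There are a compact connected oriented surface $F$ with one boundary component, a non-separating simple closed curve $c\subset F$, and homomorphisms
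\[
\chi\colon\pi_1(F)\to G,\qquad \psi\colon\varPhi\times\varPhi\to\Diff_\partial(F)
\]
with the following properties.
\begin{enumerate}
\item $\chi\circ\psi(h)_\ast=\chi$ for all $h\in H$.
\item $\chi$ sends the curve $\psi(u,v)(c)$ to the conjugacy class of $u^{-1}v$. In particular $\chi(c)=1$.
\end{enumerate}
\end{lma}
\begin{proof}
Let $S$ be the boundary connected sum of two surfaces $S_-$ and $S_+$, each of genus $m$ and with one boundary component. Choose interior points $p_\pm\in S_\pm$, an embedded arc $\nu$ from $p_+$ to $p_-$, and a path from the base point to $\nu$. These paths are used to base all loops. As $\pi_1(S)=\pi_1(S_-)\ast\pi_1(S_+)$ is free, there are loops $\ell_i^\pm$ in $S_\pm$ through $p_\pm$ and a homomorphism $\varphi\colon\pi_1(S)\to G$ with $\varphi(\ell_i^\pm)=x_i$.

Define $F$ by removing small disks around $p_\pm$ and joining the two new boundary circles by a tube. Let $c$ be the curve obtained by closing up $\nu$ through the tube. It meets a meridian of the tube once, so it is non-separating. Collapsing the meridians gives a map $f\colon F\to S\cup e$, where $e$ is an arc attached to $S$ at $p_-$ and $p_+$. We have $\pi_1(S\cup e)=\pi_1(S)\ast\langle\tau\rangle$, where $\tau=e\cdot\nu$ is the image of $c$. For $g\in G$, extend $\varphi$ by $\tau\mapsto g$, and let $\chi_g\colon\pi_1(F)\to G$ be the composition of this extension with $f_\ast$. Put $\chi:=\chi_1$.

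Drag the disk around $p_-$ once along $\ell^-_i$ by an isotopy of $S$ supported in the interior of $S_-$, ending with a map that is the identity near the disk. The final map extends by the identity on the tube to a diffeomorphism $a_i$ of $F$. The induced automorphism of $\pi_1(S\cup e)$ fixes $\pi_1(S)$, and for one of the two directions of dragging it sends $\tau$ to $(\ell_i^-)^{-1}\tau$. Dragging $p_+$ inside $S_+$ gives in the same way a diffeomorphism $b_i$ that induces $\tau\mapsto\tau\ell_i^+$. Hence
\[
\chi_g\circ(a_i)_\ast=\chi_{x_i^{-1}g},\qquad \chi_g\circ(b_i)_\ast=\chi_{gx_i}.
\]
The support of each $a_i$ is disjoint from that of each $b_j$. Thus $\psi(x_i,1):=a_i$ and $\psi(1,x_i):=b_i$ define a homomorphism, and
\[
\chi\circ\psi(u,v)_\ast=\chi_{u^{-1}v}.
\]
This gives (2), and together with Lemma~\ref{lma:mihailova} it gives (1).
\end{proof}

\section{Contact manifold associated to a word}

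\subsection{Weinstein domains and contact surgery}
Our reference for Weinstein domains and Weinstein handles is \cite{CE}. All contact structures are cooriented. A contact manifold is Stein fillable if and only if it bounds a Weinstein domain \cite[Chapter 13]{CE}. We allow Liouville domains to have corners, provided that the Liouville vector field points out of every face. Such corners are rounded without comment. By Gray stability and Legendrian isotopy extension, a homotopy of Liouville forms along which a submanifold of the boundary stays Legendrian does not change the contactomorphism type of the boundary together with this parametrized submanifold.

\begin{dfn}[Contact $(+1)$-surgery]
Suppose that $M$ is obtained from a contact manifold $Y$ by Legendrian surgery, and let $\varLambda\subset M$ be the parametrized belt sphere. Then $Y$ is called the \emph{contact $(+1)$-surgery} of $M$ along $\varLambda$.
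\end{dfn}

This operation can be performed along any parametrized Legendrian sphere $\varLambda$, inside an arbitrarily small neighborhood of $\varLambda$. It is undone by a Legendrian surgery in the modified neighborhood. We need the following three theorems, in all of which $n\geq 3$.

\begin{thm}[{Eliashberg--Ganatra--Lazarev \cite[Section 2]{EGL}}]\label{thm:EGL}
Let $L$ be a properly embedded Lagrangian disk in a Weinstein domain $W^{2n}$, and suppose that the Liouville vector field is tangent to $L$. After a Weinstein homotopy during which $L$ remains Lagrangian with Legendrian boundary, $L$ is the cocore of an $n$-handle. In particular, for some parametrization of $\partial L$, the contact $(+1)$-surgery of $\partial W$ along $\partial L$ bounds a Weinstein domain.
\end{thm}

\begin{thm}[{Casals--Murphy--Presas \cite[Theorem 1.1]{CMP}}]\label{thm:CMP}
The contact $(+1)$-surgery along a loose Legendrian sphere in a contact manifold of dimension $2n-1$, not necessarily compact, is overtwisted.
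\end{thm}

\begin{thm}[\cite{Niederkruger,BEM}, see also \cite{SSZ}]\label{thm:tight}
The boundary of a Liouville domain of dimension $2n$ is not overtwisted.
\end{thm}

Loose Legendrians were introduced by Murphy \cite{Murphy}. We use only the following instance of the definition. Let $a$ be a stabilized Legendrian arc in a contact $3$-manifold $(U,\ker\alpha)$, and let $B'$ be an open ball of dimension $n-2$. A connected Legendrian is loose if its preimage under some contact embedding of $(U\times T^\ast B',\ker(\alpha+p\,dq))$ is $a\times B'$. Here the whole cotangent bundle is embedded, so the size condition on a loose chart holds automatically.

\subsection{A surgery along \texorpdfstring{$S^1\times S^{n-2}$}{a product of spheres}}\label{sec:surgery}
By Eliashberg's existence theorem \cite[Theorem 13.1]{CE} there is a Weinstein domain $V$ diffeomorphic to $S^n\times D^n$ with one $0$-handle and one $n$-handle, whose cocore is $D_V=\{\ast\}\times D^n$. We fix such a $V$. Our model of a Weinstein $(n-1)$-handle is
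\begin{equation}\label{eq:handle}
\mathcal H=\{|q|\leq 1,\ |p|^2+|z|^2\leq\delta^2\}\subset T^\ast\R^{n-1}\times\C,\qquad \lambda_{\mathcal H}=2p\,dq+q\,dp+\lambda_{\C},
\end{equation}
where $\lambda_\C=\frac12(x\,dy-y\,dx)$. The Liouville vector field is tangent to the Lagrangian $\mathcal L=\{p=0,\ z\in\R\}\subset\mathcal H$, which is a copy of $D^{n-1}\times D^1$.

\begin{dfn}[The manifold $Y(M,T)$]\label{dfn:surgery}
Let $M$ be a closed contact manifold of dimension $2n-1$, and let $T\subset M$ be a parametrized Legendrian $S^1\times S^{n-2}$.
\begin{enumerate}
\item Attach $\mathcal H$ along the isotropic sphere $\{1\}\times S^{n-2}$, so that $\mathcal L$ is attached along a neighborhood of this sphere in $T$. Call the resulting contact manifold $M_0$. Removing that neighborhood from $T$ and adding the two disks $\{p=0,\ z=\pm\delta\}$ gives a Legendrian sphere $\varLambda_0\subset M_0$.
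\item Join $M_0$ to $\partial V$ by a Weinstein $1$-handle with one foot on $\varLambda_0\smallsetminus\mathcal H$ and the other on $\partial D_V$. As in (1), the handle contains a Lagrangian $1$-handle attached to these Legendrians. We obtain a Legendrian sphere $\varLambda=\varLambda_0\#\partial D_V$ in $M_1=M_0\#\partial V$.
\item Let $Y(M,T)$ be the contact $(+1)$-surgery of $M_1$ along $\varLambda$.
\end{enumerate}
\end{dfn}

The attachments in (1) and (2) are the coupled handle attachments of \cite{EGL}. The parametrization of $T$ identifies $\varLambda$ with an abstract sphere that does not depend on $(M,T)$. Step (3) requires a parametrization of this abstract sphere. We fix one in Lemma~\ref{lma:fillable}, and all other lemmas hold for any choice. By the Legendrian neighborhood theorem, $Y(M,T)$ depends only on the contactomorphism type of the pair $(M,T)$.

\subsection{A Weinstein four-manifold}\label{sec:P}
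Let $F$, $c$, $\chi$ and $\psi$ be as in Lemma~\ref{lma:surface}. Since $c$ is non-separating, $F$ is obtained from an annular neighborhood of $c$ by attaching $1$-handles. Therefore $F$ has a Weinstein form $\eta_F$ whose Liouville vector field is tangent to $c$. Equivalently, $\eta_F$ restricts to zero on $c$.

Let $\overline\varSigma$ be a disk with $k$ holes, and let $\overline E\to\overline\varSigma$ be the flat $F$-bundle with monodromy $\psi(h_i)$ around the $i$-th hole. Trivialize it over a neighborhood of a closed disk $O\subset\Int\overline\varSigma$ containing the base point. In the interior of $O$ choose disjoint closed disks $B_0$ and $B_1$, and an embedded arc $\gamma$ in their complement from $q_0\in\partial B_0$ to $q_1\in\partial B_1$. Put $\varSigma:=\overline\varSigma\smallsetminus\Int(B_0\cup B_1)$, and let $\pi\colon E\to\varSigma$ be the restricted bundle. The arc $\gamma$ joins distinct boundary components of $\varSigma$, so $\varSigma$ has a Weinstein form $\sigma$ for which $\gamma$ is the cocore of a $1$-handle.

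We call a $1$-form $\eta$ on $E$ \emph{fiberwise Liouville} if $d\eta$ is a positive area form on each fiber and $\eta=\eta_F$ near $\partial F\times\varSigma$. These forms make up a convex set. Using a partition of unity on $\varSigma$, we fix one such form $\eta$ that equals $\eta_F$ over $O\cap\varSigma$, and also in a flat trivialization near each zero of $\sigma$. The next lemma is the usual Thurston construction, compare \cite{LVW}.

\begin{lma}\label{lma:thurston}
\begin{enumerate}
\item Let $\eta_t$ be a compact family of fiberwise Liouville forms, and let $\sigma_t$ be a compact family of Liouville forms on $\varSigma$. For all sufficiently large $C$, every form $\eta_t+C\pi^\ast\sigma_t$ makes $E$ a Liouville domain.
\item For all sufficiently large $C$, the form $\lambda=\eta+C\pi^\ast\sigma$ is Weinstein, and its Liouville vector field is tangent to the Lagrangian annulus $c\times\gamma$.
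\end{enumerate}
\end{lma}
\begin{proof}
Split $TE$ into the vertical bundle and its $d\eta_t$-orthogonal complement. On the complement the terms containing $C$ dominate. Hence for large $C$ the differential of the form is symplectic, and the Liouville vector field projects to that of $\sigma_t$ up to an error of order $1/C$. In particular it points outward along $\pi^{-1}(\partial\varSigma)$. Near $\partial F\times\varSigma$ the form is a product, so the vector field points outward there as well. This proves (1).

For (2), let $\phi_F$ and $\phi_\varSigma$ be Lyapunov Morse functions for $\eta_F$ and $\sigma$. Let $\rho$ be a cut-off function on $\varSigma$ that equals $1$ near the zeros of $\sigma$ and is supported where $\lambda$ is a product. By the estimate above, $\pi^\ast\phi_\varSigma+\varepsilon(\pi^\ast\rho)\phi_F$ is a Lyapunov Morse function for large $C$ and small $\varepsilon>0$. It can be made constant on the boundary by a change in a collar. Over $O\cap\varSigma$ the Liouville vector field is the sum of those of $\eta_F$ and $\sigma$, which are tangent to $c$ and to $\gamma$.
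\end{proof}

Fix $C$ so large that (2) holds for it and for all larger constants. Let $(P,\lambda)$ be the Weinstein domain obtained from $E$ by attaching a $2$-handle along the Legendrian knot $c\times\{q_1\}$.

Let $\kappa$ be a function on $\varSigma$ that equals $1$ near $\partial B_0$ and is supported in a thin collar of $\partial B_0$ inside $O$. For $w\in\varPhi$ we set $\psi_w:=\psi(w,1)$ and
\begin{equation}\label{eq:lambda_w}
\lambda_w:=\lambda+\kappa\cdot\big((\psi_w)_\ast\eta_F-\eta_F\big),\qquad K_w:=\psi_w(c)\times\{q_0\}.
\end{equation}
Over the collar, $(d\lambda_w)^2$ is $2C$ times the product of $d\sigma$ with a positive area form on the fiber. Near the boundary of $P$, the form $\lambda_w$ is either a product or equal to $\lambda$. Thus $(P,\lambda_w)$ is a Liouville domain, and it remains one if $C$ is increased. The knot $K_w$ is Legendrian, and we parametrize it through $\psi_w$ and a fixed parametrization of $c$.

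Equip $D^\ast S^{n-2}$ with a Weinstein structure whose Liouville vector field is tangent to the zero section.

\begin{dfn}[Contact manifold associated to a word]\label{dfn:Yw}
Let $M_w$ be the contact boundary of $(P,\lambda_w)\times D^\ast S^{n-2}$, and let $T_w:=K_w\times S^{n-2}\subset M_w$. We define $Y_w:=Y(M_w,T_w)$.
\end{dfn}

\begin{lma}\label{lma:holonomy}
There is a homomorphism $\pi_1(M_w)\to G$ that is trivial on the factor $S^{n-2}$ of $T_w$ and sends the factor $S^1$ to a conjugate of $w^{-1}$.
\end{lma}
\begin{proof}
The base point on $\partial F$ defines a section of $E$, so $\pi_1(E)=\pi_1(F)\rtimes\pi_1(\varSigma)$, where $\pi_1(\varSigma)$ acts through $\psi(H)$. By Lemma~\ref{lma:surface}(1), $\chi$ extends to a homomorphism on $\pi_1(E)$ that is trivial on $\pi_1(\varSigma)$. It descends to $\pi_1(P)$ because $\chi(c)=1$. Compose with the map induced by the projection $M_w\to P$, and apply Lemma~\ref{lma:surface}(2).
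\end{proof}

\section{Proof of the main theorem}

\subsection{Words that represent the identity}

\begin{lma}\label{lma:fillable}
For a suitable parametrization in Definition~\ref{dfn:surgery}(3), the contact manifold $Y_1$ is Stein fillable.
\end{lma}
\begin{proof}
Let $\varDelta\subset P$ be the union of $c\times\gamma$ and the core of the $2$-handle. By Lemma~\ref{lma:thurston}(2) it is a Lagrangian disk with boundary $K_1$, and the Liouville vector field is tangent to it. So the Liouville vector field of the Weinstein domain $P\times D^\ast S^{n-2}$ is tangent to the Lagrangian $\varDelta\times S^{n-2}$, which has boundary $T_1$.

Steps (1) and (2) of Definition~\ref{dfn:surgery} produce a Weinstein domain and a Lagrangian submanifold
\[
W=\big((P\times D^\ast S^{n-2})\cup\mathcal H\big)\,\natural\, V,\qquad L=\big((\varDelta\times S^{n-2})\cup\mathcal L\big)\,\natural\, D_V,
\]
with $\partial L=\varLambda$. The Liouville vector field is again tangent to $L$. The manifold $\varDelta\times S^{n-2}$ consists of a $0$-handle and an $(n-2)$-handle. The $(n-1)$-handle $\mathcal L$ is attached along $\{1\}\times S^{n-2}$, so it cancels the $(n-2)$-handle. Hence $L$ is a disk, and Theorem~\ref{thm:EGL} applies.
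\end{proof}

From now on we use this parametrization for all words $w$.

\begin{lma}\label{lma:symmetry}
If $w=1$ in $G$, then the pairs $(M_w,T_w)$ associated to $w$ and to the empty word are contactomorphic. In particular $Y_w\cong Y_1$.
\end{lma}
\begin{proof}
By Lemma~\ref{lma:mihailova} we have $(w,1)\in H$. Thus $\psi_w$ is the monodromy of $\overline E$ along some loop, which we may choose to start in $B_0$ and to avoid $B_1$. Drag $B_0$ once around this loop by an isotopy $\theta_t$ of $\overline\varSigma$ with support in $\Int\overline\varSigma\smallsetminus B_1$, in such a way that $\theta_1$ is the identity near $B_0$. Lift $\theta_t$ to $\overline E$ using the flat connection.

The time one map restricts to a bundle automorphism $\varTheta$ of $E$. It equals $\psi_w\times\id$ near $\pi^{-1}(\partial B_0)$, the identity near $\pi^{-1}(\partial B_1)$, and $\id\times\theta_1$ near $\partial F\times\varSigma$. In particular it takes $K_1$ to $K_w$ as parametrized knots, and it extends by the identity over the $2$-handle. By \eqref{eq:lambda_w},
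\[
\varTheta^\ast\lambda_w=\eta'+C\pi^\ast\theta_1^\ast\sigma,
\]
where $\eta'$ is fiberwise Liouville and equals $\eta_F$ near $\pi^{-1}(\partial B_0\cup\partial B_1)$.

We join this form to $\lambda$ in three stages. First increase $C$. Then interpolate linearly from $(\eta',\theta_1^\ast\sigma)$ to $(\eta,\sigma)$. Finally return $C$ to its original value. If $C$ has been made large enough in the first stage, this is a Liouville homotopy on $E$ by Lemma~\ref{lma:thurston}(1). Both $c\times\{q_0\}$ and $c\times\{q_1\}$ are Legendrian at all times. Attaching the $2$-handle in this family and multiplying by $D^\ast S^{n-2}$, we obtain a Liouville homotopy along which $T_1$ is Legendrian. The claim follows.
\end{proof}

\subsection{An obstruction to Stein fillings}
We begin with a well-known property of Weinstein fillings.

\begin{lma}\label{lma:cover}
Let $Y$ be the connected boundary of a Weinstein domain of dimension $2n\geq 6$, and let $\widetilde Y\to Y$ be any covering. Every compact subset of $\widetilde Y$ has a neighborhood that is contactomorphic to an open subset of the boundary of a Weinstein domain.
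\end{lma}
\begin{proof}
Let $W$ be the filling. Read from its boundary, $W$ has only handles of index at least $n\geq 3$. Hence $\pi_1(Y)\to\pi_1(W)$ is an isomorphism, and $\widetilde Y$ is the boundary of a covering $\widetilde W$ of $W$.

After a Weinstein homotopy, $W$ is built by attaching finitely many Weinstein handles one after another. The lifts of these handles form a locally finite family of compact subsets of $\widetilde W$. Start with the finitely many lifts that meet a compact neighborhood of the given set. Whenever a lift has been selected, select also all lifts of earlier handles that it meets. There are finitely many of these, and each round moves to strictly earlier handles, so only finitely many lifts are selected.

The union of the selected lifts is built by successive Weinstein handle attachments, and is therefore a Weinstein domain. It agrees with $\widetilde W$ near the given compact set.
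\end{proof}

Casals--Murphy \cite{CM} observed that a Legendrian which passes exactly once over an $(n-1)$-handle is loose. We will apply this in a non-compact manifold, so we give a proof that takes place inside the handle.

\begin{lma}\label{lma:loose}
Suppose that a contact manifold contains the outgoing boundary $\{|p|^2+|z|^2=\delta^2\}$ of the handle \eqref{eq:handle}, and that a connected Legendrian meets it exactly in the disk $\{p=0,\ z=\delta\}$ or exactly in the disk $\{p=0,\ z=-\delta\}$. Then this Legendrian is loose.
\end{lma}
\begin{proof}
By symmetry we may assume that the disk is $\{p=0,\ z=\delta\}$. Let $\beta(q)$ be a radial, non-increasing cut-off function with small support that equals $1$ near $q=0$. For $t\in[0,1]$ consider the form $\lambda_{\mathcal H}-t\,d(\beta\,p\cdot q)$. Its Liouville vector field has $z$-component $z/2$ and $p$-component
\[
(2-t\beta)p-t(p\cdot q)\nabla\beta .
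\]
As $\nabla\beta$ is a non-positive multiple of $q$, the scalar product of the $p$-component with $p$ is at least $|p|^2$. The vector field is therefore transverse to the outgoing boundary for all $t$, and the disk is Legendrian for all $t$. By Gray stability we may take $t=1$.

Over a small open set $I\times B'\subset\R\times\R^{n-2}$ the Liouville form is now $p\,dq+\lambda_\C$. Write $q=(q_1,q')$ and $p=(p_1,p')$, and let
\[
U=\{q_1\in I,\ p_1^2+|z|^2=\delta^2\}\cong I\times S^2,\qquad \alpha=p_1\,dq_1+\lambda_\C .
\]
The Liouville flow fixes $q$ and scales $(p,z)$. It therefore defines a contact embedding of $(U\times T^\ast B',\ker(\alpha+p'\,dq'))$ into the outgoing boundary. The preimage of the Legendrian is $a\times B'$, where $a=I\times\{p_1=0,\ z=\delta\}$.

It remains to see that $a$ is stabilized in $U$. This is the Legendrian light bulb trick, compare \cite{DG}. Replace $I$ by a closed subinterval and let $a'$ be a stabilization of $a$. The Legendrian neighborhood theorem gives a contactomorphism from a neighborhood of $\partial U\cup a'$ to a neighborhood of $\partial U\cup a$ that takes $a'$ to $a$ and is the identity near $\partial U$. The complements of these neighborhoods can be taken to be balls. They are tight, because $U$ embeds in the standard contact $S^1\times S^2$. By Eliashberg's uniqueness theorem for tight balls \cite{Eliashberg}, the contactomorphism extends to all of $U$. Hence $a$ is stabilized.
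\end{proof}

\begin{lma}\label{lma:obstruction}
Let $M$ be a closed connected contact manifold of dimension $2n-1\geq 5$, and let $T\subset M$ be a parametrized Legendrian $S^1\times S^{n-2}$. Suppose that some homomorphism $\pi_1(M)\to G$ is trivial on the factor $S^{n-2}$ and non-trivial on the factor $S^1$. Then $Y(M,T)$ is not Stein fillable.
\end{lma}
\begin{proof}
We use the notation of Definition~\ref{dfn:surgery} and write $Y=Y(M,T)$. The homomorphism extends over $\mathcal H$ and trivially over $\partial V$, so it induces a homomorphism $\pi_1(M_1)\to G$. Let $\widetilde M_1$ be the covering that corresponds to its kernel. Since $\varLambda$ is simply connected, its preimage is a locally finite union of disjoint Legendrian spheres. Contact $(+1)$-surgery along all of them gives a covering $\widetilde Y$ of $Y$.

Choose one of these spheres, $\widetilde\varLambda$. The sphere $\varLambda$ meets $\mathcal H$ in the two disks $\{p=0,\ z=\pm\delta\}$. Join these disks by a path in $\varLambda$ and close the path up in the outgoing boundary of $\mathcal H$. In $G$, the resulting loop is conjugate to the factor $S^1$ of $T$ or to its inverse, so it is non-trivial. It follows that the two corresponding disks of $\widetilde\varLambda$ lie in different lifts of the outgoing boundary of $\mathcal H$. Each of these two lifts meets $\widetilde\varLambda$ in a single disk, and by Lemma~\ref{lma:loose} the sphere $\widetilde\varLambda$ is loose in $\widetilde M_1$.

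Let $Y^\circ$ be the contact $(+1)$-surgery of $\widetilde M_1$ along $\widetilde\varLambda$ alone. By Theorem~\ref{thm:CMP} it contains an overtwisted disk. On the other hand, $Y^\circ$ is obtained from $\widetilde Y$ by the Legendrian surgeries that undo the $(+1)$-surgeries along the other lifts of $\varLambda$. These take place in a locally finite family of disjoint compact sets, and the overtwisted disk is compact. Hence finitely many of these Legendrian surgeries already turn a relatively compact open subset $\varOmega\subset\widetilde Y$ into an overtwisted manifold, where all of these surgeries take place inside $\varOmega$.

Suppose that $Y$ is Stein fillable. By Lemma~\ref{lma:cover}, $\varOmega$ embeds in the boundary of a Weinstein domain. Attach to this domain the $n$-handles that realize the finitely many Legendrian surgeries. The result is a Weinstein domain with overtwisted boundary, contradicting Theorem~\ref{thm:tight}.
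\end{proof}

\begin{rmk}
The loose chart of $\widetilde\varLambda$ may be crossed by other lifts of $\varLambda$. This is why their surgeries have to be undone, and the proof does not show that $\widetilde Y$ itself is overtwisted.
\end{rmk}

\subsection{The underlying manifold}

\begin{lma}\label{lma:smooth}
The diffeomorphism type of $Y_w$ does not depend on $w$.
\end{lma}
\begin{proof}
We use the notation of Definition~\ref{dfn:surgery} for the pair $(M_w,T_w)$. The summand $\partial V=S^n\times S^{n-1}$ contains a sphere $S'=S^n\times\{\ast\}$ that avoids the connected sum region, has trivial normal bundle, and meets $\varLambda$ transversely in one point. Use the parametrization and surgery framing of $\varLambda$, together with the product framing of $S'$. They identify a neighborhood of $\varLambda\cup S'$ with the complement of a ball in $S^{n-1}\times S^n$, in such a way that $\varLambda$ and $S'$ become the two factors with their product framings.

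Surgery on either factor of $S^{n-1}\times S^n$ gives the standard sphere. Consequently the smooth surgeries along $\varLambda$ and along $S'$ give diffeomorphic manifolds. The first of these is $Y_w$, and the second is $M_0$.

The manifold $M_0$ is obtained from $\partial(P\times D^\ast S^{n-2})$ by surgery along $\{y\}\times S^{n-2}$, where $y\in K_w$, and the framing is determined by an oriented frame of $T_y\partial P$. Since $\partial P$ is connected, any two such framed points are isotopic. So $M_0$ does not depend on $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{lma:smooth}. Lemma~\ref{lma:symmetry} shows that (i) implies (ii), and Lemma~\ref{lma:fillable} shows that (ii) implies (iii). If $w\neq 1$ in $G$, then by Lemma~\ref{lma:holonomy} the pair $(M_w,T_w)$ satisfies the hypothesis of Lemma~\ref{lma:obstruction}, and $Y_w$ is not Stein fillable. Thus (iii) implies (i).
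\end{proof}

\subsection{Computing the contact forms}
Fix the presentation of $G$, the integer $n$, and a semialgebraic model $\boldsymbol M$ of the manifold in Lemma~\ref{lma:smooth}.

\begin{lma}\label{lma:effective}
There is an algorithm that takes a word $w$ and returns a polynomial contact form $\beta_w$ on $\boldsymbol M$ such that $(\boldsymbol M,\ker\beta_w)$ is contactomorphic to $Y_w$.
\end{lma}
\begin{proof}
In this proof, \emph{semialgebraic} means semialgebraic over the real algebraic numbers and of a fixed, sufficiently high, finite order of differentiability. Manifolds are given by finite atlases. Such objects can be enumerated. By the Tarski--Seidenberg theorem \cite{BCR}, one can decide whether a map is an embedding, whether two forms agree, and whether a line segment of $1$-forms consists of contact forms. Smooth data on compact sets can be approximated by semialgebraic data, and cut-off functions allow this to be done without changing regions where the data are already semialgebraic. By Gray stability, such approximations do not change contactomorphism types.

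We first make finitely many choices that do not involve $w$. Take $F$, $c$, $\eta_F$, $\kappa$ and the diffeomorphisms $a_i$ and $b_i$ to be semialgebraic. The correction term in \eqref{eq:lambda_w} vanishes on a fixed neighborhood of $\partial F\times\varSigma$, and $\lambda_w$ is a product on a fixed neighborhood of $\pi^{-1}(\partial B_0)$. Hence the corners can be rounded in a way that does not depend on $w$, and all $M_w$ are the same hypersurface. We may take this hypersurface, with the contact form of the empty word, to be semialgebraic: it is a product formula where the correction term is supported, and we approximate it elsewhere. Then \eqref{eq:lambda_w} is an explicit formula for a semialgebraic contact form $\alpha_w$ on $M_w$ and for the parametrized Legendrian $T_w$.

Definition~\ref{dfn:surgery} replaces a compact neighborhood $N_0$ of the zero section in $J^1(S^1\times S^{n-2})$ by a compact contact manifold $N_1$ with the same boundary collar. Neither depends on $w$, and we fix semialgebraic models of both.

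Given $w$, search for a semialgebraic embedding $\iota\colon N_0\to M_w$ that restricts to $T_w$ on the zero section, and a semialgebraic $1$-form $\alpha'$ on $M_w$, such that
\begin{enumerate}
\item $\iota^\ast\alpha'$ is a positive multiple of the contact form of $N_0$;
\item the line segment from $\alpha_w$ to $\alpha'$ consists of contact forms.
\end{enumerate}
The search terminates. Indeed, we may approximate a contact embedding provided by the Legendrian neighborhood theorem, keeping its restriction to the zero section, and correct $\alpha_w$ near its image with a cut-off function. Conditions (1) and (2) imply that $T_w$ is Legendrian for every form in the segment. So for any solution, replacing $\iota(N_0)$ by $N_1$ gives a semialgebraic contact manifold contactomorphic to $Y_w$.

Finally, search for a semialgebraic diffeomorphism from $\boldsymbol M$ to this manifold, and for a polynomial contact form $\beta_w$ that is joined to the pulled back form by a line segment of contact forms. This search terminates by Lemma~\ref{lma:smooth} and polynomial approximation.
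\end{proof}

\end{document}
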